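\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\def\dd{\mathrm{d}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\E{\mathcal{E}}

\begin{document}

\title{Diffusion in Curved Spacetimes with Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Smerlak's curved-spacetime Fokker-Planck equation from irrotational to arbitrary flows. With vorticity, no slicing makes the equation parabolic, and its initial value problem is generally regarded as ill posed. We prove, under explicit global conditions, that the concentration on a spacelike slice nevertheless determines exactly one bounded solution, which is positive for positive data and obeys the maximum principle. For Eckart's diffusion equation with closed slices, neither the diffusivity nor the vorticity needs to be small. Every other solution grows at least at the Hiscock-Lindblom rate, which is optimal, and only the bounded solution keeps its entropy below the equilibrium value. Finally, we show that the solution so selected approximates causal photon transport to second order in the mean free path.
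\end{abstract}

\section{Introduction}

\subsection{Diffusion without simultaneity}

A diffusion equation describes how a density spreads through space as time goes by. In general relativity neither notion is given in advance, and both must be borrowed from the medium. This is how Smerlak \cite{Sm} obtained the Fokker-Planck equation in a curved spacetime. His walker is carried by a fluid with velocity $u^a$ and jumps within the hypersurfaces orthogonal to the flow, at rates fixed in proper time. Its density obeys
\begin{equation}\label{smerlak}
u^a\nabla_a p+\theta p=-\frac{D_a(w_1^aNp)}{N}+\frac12\frac{D_aD_b(w_2^{ab}Np)}{N},
\end{equation}
where $N$ is the lapse, $\theta$ the expansion, $D_a$ the spatial derivative, $w_1^a$ the drift and $w_2^{ab}$ the diffusion tensor.

The construction requires an irrotational flow, since otherwise the orthogonal hypersurfaces do not exist. It therefore leaves out spinning stars, accretion discs, and indeed generic fluid motions. Can the restriction be lifted?

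\subsection{The trouble with Eckart's equation}

Writing down a covariant equation is easy. The standard one, due to Eckart and to Landau and Lifshitz \cite{Ec,LL}, is
\begin{equation}\label{eckart}
\nabla_a\big(nfu^a-\kappa nD^af\big)=0,\qquad \nabla_a(nu^a)=0,
\end{equation}
for a concentration $f$ in a medium of density $n$ and diffusivity $\kappa$. The difficulty is to make it predict anything. On slices relative to which the medium has speed $v$ and Lorentz factor $\gamma$, it is of second order in time. As Hiscock and Lindblom found \cite{HL}, such equations have modes growing at the rate $1/(\kappa\gamma v^2)$ and faster. If the flow has vorticity, no slicing has $v\equiv0$.

Kost\"adt and Liu \cite{KL} traced these modes to an ill-posed Cauchy problem. They remarked that, in two-dimensional flat spacetime, a condition at infinity might replace the second Cauchy datum, and they left rotating flows open. Garc\'ia-Perciante and Reula \cite{GR} later showed that vorticity does make the Cauchy problem ill posed. The usual response is to change the equation. One can make it hyperbolic, as Gavassino and Antonelli do for rigidly rotating bodies \cite{GA}, or parabolic in a chosen frame at the expense of exact covariance \cite{Ba}.

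The closest result we know for the unmodified equation is Gavassino's well-posed formulation of boosted diffusion \cite{G1}. It applies to a uniform flow in two-dimensional Minkowski spacetime and to band-limited data, and it selects the stable branch of the dispersion relation. A general flow in a curved spacetime has no dispersion relation, so another selection principle is needed.

\subsection{The stochastic route, travelled backwards}

Smerlak's walker supplies one. It can be defined without any slicing, as a process in spacetime. The concentration at an event should then be an average over the places the walker came from. So we run the walker backwards until it meets the initial slice, and average the initial concentration there. This uses one initial datum instead of two, and it cannot produce a runaway.

Mathematically, we treat the equation as a degenerate elliptic one, in the tradition of Fichera and Oleinik \cite{OR} and of Stroock and Varadhan \cite{SV}. Uniqueness comes from a weighted energy estimate, of the kind used in Saint-Venant's principle \cite{OI} and by Agmon \cite{Ag}. These tools are classical. What we add is that they solve the relativistic initial value problem for general flows, with an exact threshold separating the physical solution from the runaways.

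\subsection{On causality}

A Brownian path is not timelike. It can move briefly towards the past, an effect known for the boosted heat kernel \cite{G2}. Our solution therefore depends slightly on the future of the medium, much like Dirac's non-runaway motion of a charge \cite{Di}. We prove that this dependence is exponentially small.

Strictly causal random motions live in phase space \cite{De,FL}. For a uniform medium in flat spacetime, Gavassino has embedded the diffusion equation exactly in such a theory \cite{G3}. For general flows we prove an approximation theorem, with scattered photons as the microscopic model.

\subsection{Results}

\begin{itemize}
\item We extend the master and Fokker-Planck equations of \cite{Sm} to arbitrary flows.
\item We prove existence, uniqueness, positivity and continuous dependence for bounded continuous data on a spacelike slice, and a sharp lower bound on the growth of all other solutions (Theorem \ref{main}).
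\item For Eckart's equation, we characterize the bounded solution by its entropy and bound its violation of causality (Corollaries \ref{entropy} and \ref{causal}).
\item We show that the selected solution approximates causal photon transport, with an error of second order in the mean free path. For rigid rotation we obtain a first-order bound valid for all times (Theorem \ref{photon}).
\end{itemize}

\subsection{Plan of the paper}

Sec.~\ref{prel} fixes the notation, and sec.~\ref{eqs} derives the equations. The initial value problem is solved in sec.~\ref{ivp}, and photon diffusion is treated in sec.~\ref{kin}. Sec.~\ref{ex} gives two exact examples, and sec.~\ref{concl} concludes.

\section{Preliminaries}\label{prel}

Spacetime $M$ has dimension $d+1$, signature $(-+\cdots+)$ and volume element $\dd V$. The speed of light is $1$. All background fields are smooth and prescribed.

\subsection{The $1+d$ formalism}

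Let $u^a$ be any future-directed unit timelike field, and put $h_{ab}=g_{ab}+u_au_b$. Tensors orthogonal to $u^a$ are called \emph{spatial}, and $D_a$ is the covariant derivative projected with $h$ on all indices. We write
\[
\dot\varphi=u^a\nabla_a\varphi,\qquad a_b=u^c\nabla_cu_b,\qquad K_{ab}=D_au_b,\qquad \theta=K^a{}_a .
\]
The vorticity is the antisymmetric part of $K_{ab}$. For spatial $Y^a$ and $A^{ab}$,
\begin{equation}\label{div}
\nabla_aY^a=(D_a+a_a)Y^a,\qquad h^b{}_c\nabla_aA^{ac}=(D_a+a_a)A^{ab}.
\end{equation}

Let $t$ be a time function with timelike gradient, lapse $N$ and level sets $\Sigma_t$. It need not be adapted to the flow. If the fluid has speed $v$ relative to the slices, then
\begin{equation}\label{tilt}
\dot t=\gamma/N,\qquad |Dt|=\gamma v/N .
\end{equation}
We put $M_+=\{t\ge0\}$. A \emph{closed} slice is one that is compact, connected and without boundary.

\subsection{Degenerate diffusions}

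Consider an operator given locally by $\sum_{i=1}^dE_i^2+E_0$, where the $E_i$ are smooth vector fields. We use two standard results.
\begin{itemize}
\item If $E_0,\dots,E_d$ span the tangent space everywhere and $\beta$ is smooth, every distributional solution of $(\sum E_i^2+E_0-\beta)f=0$ is smooth \cite{Ho}.
\item The operator generates a strong Markov process, defined up to an explosion time, which locally solves the Stratonovich equation $\dd X=\sqrt2\,E_i\circ\dd B^i+E_0\,\dd s$. Its paths depend continuously, in probability, on the starting point, and Blumenthal's zero-one law holds. The probability of leaving a fixed neighbourhood of the starting point before time $s$ is $o(s)$, locally uniformly \cite{IW}.
\end{itemize}

\section{Master and Fokker-Planck equations for arbitrary flows}\label{eqs}

\subsection{Markovian setup}

Vorticity destroys the orthogonal hypersurfaces, but their geodesics survive. Given a spatial vector $\xi$ at $x$, let $x(\sigma)$ solve
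\[
\nabla_{x'}x'=K(x',x')\,u,\qquad x(0)=x,\quad x'(0)=\xi ,
\]
and call $\exp_x\xi$ the point $x(1)$. Along this curve
\begin{equation}\label{taylor}
u_ax'^a=0,\qquad \frac{\dd^2\varphi}{\dd\sigma^2}=x'^ax'^bD_aD_b\varphi .
\end{equation}
For an irrotational flow it is a geodesic of an orthogonal slice. Random walks along such horizontal curves are familiar in sub-Riemannian geometry \cite{BNR}.

We now make the modelling assumption of \cite{Sm}. The walker follows the flow, and jumps from $x$ to $\exp_x\xi$ at a rate $\Gamma(x,\dd\xi)$ per unit proper time. Its generator is
\begin{equation}\label{jump}
\G\varphi(x)=\dot\varphi(x)+\int\Gamma(x,\dd\xi)\big[\varphi(\exp_x\xi)-\varphi(x)\big].
\end{equation}

\subsection{Master equation}

Define the density $p$ by letting $p\,\dd V$ be the expected proper time spent in $\dd V$, assumed locally finite. Dynkin's formula gives the master equation
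\begin{equation}\label{master}
\int p\,\G\varphi\,\dd V=0
\end{equation}
for every test function supported away from the walker's starting event. In the irrotational case $\dd V=N\dd t\,\dd V_\Sigma$, so $p$ is the probability density on the orthogonal slices. Equation \eqref{master} then reads $\partial_tp+N\theta p=\mathcal M(Np)$, with $\mathcal M$ the spatial master operator, as in \cite{Sm}.

\subsection{Diffusive limit}

For small, frequent jumps we keep the first two moments $w_1^a$ and $w_2^{ab}$ of $\Gamma$. Both are spatial, and we assume $w_2$ positive definite on spatial vectors. By \eqref{taylor}, the generator becomes
\[
\G\varphi=\dot\varphi+w_1^aD_a\varphi+\tfrac12w_2^{ab}D_aD_b\varphi .
\]
Integrating by parts in \eqref{master} with the help of \eqref{div}, we get
\begin{equation}\label{fp}
\nabla_aJ^a[p]=0,\qquad J^a[p]=p\,u^a+p\,w_1^a-\tfrac12(D_b+a_b)(w_2^{ab}p).
\end{equation}
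This is the Fokker-Planck equation for an arbitrary flow. Without vorticity, $a_b=D_b\ln N$ and $D_b+a_b=N^{-1}D_bN$ as operators, so \eqref{fp} reduces to \eqref{smerlak}.

Eckart's equation \eqref{eckart} is the case $w_2^{ab}=2\kappa h^{ab}$ and $w_1^a=D^a\kappa+\kappa(a^a+D^a\ln n)$, with $p=nf$. Conversely, Brownian motion ($w_1=0$, $\kappa$ constant) in a flow along a Killing field of norm $\chi$ is of the form \eqref{eckart} with $n=1/\chi$. This holds whether or not the flow rotates.

\section{The initial value problem}\label{ivp}

By a \emph{solution} we mean a function continuous on $M_+$, smooth for $t>0$, and satisfying \eqref{fp} there.

\subsection{Assumptions}

Choose a smooth reference density $n>0$, and put
\[
W^a=J^a[n],\qquad S^{ab}=\tfrac12n\,w_2^{ab},\qquad f=p/n .
\]
We abbreviate $W\varphi=W^a\nabla_a\varphi$ and $S(\varphi,\psi)=S^{ab}\nabla_a\varphi\nabla_b\psi$. Then
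\begin{equation}\label{conc}
\nabla_aJ^a[nf]=Wf+(\nabla_aW^a)f-\nabla_a(S^{ab}\nabla_bf).
\end{equation}
Call a smooth function $\Phi$ a \emph{clock} if
\begin{equation}\label{clock}
W\Phi>0,\qquad S(\Phi,\Phi)\le W\Phi ,
\end{equation}
and set $\dd\mu=W\Phi\,\dd V$. Our assumption is the following.
\begin{quote}
\textbf{(H)} On $M_+$ there are a reference density with $\nabla_aW^a\ge0$ and a clock whose sublevel sets are compact, such that $\mu(R\le\Phi\le R+1)=o(e^{2R})$ as $R\to\infty$.
\end{quote}
It holds in two broad situations, neither of which requires small vorticity.

\medskip\noindent\emph{(a) Eckart's equation with closed slices.} Let $M_+=[0,\infty)\times\Sigma$ with $\Sigma$ closed, and let $\kappa$ be any positive function. Suppose that there is a smooth $\tau(t)>0$ with
\begin{equation}\label{tau}
\tau(t)\ge\max_{\Sigma_t}\frac{\kappa\gamma v^2}{N},\qquad\int_0^\infty\frac{\dd t}{\tau(t)}=\infty .
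\end{equation}
This is so, for instance, whenever $\kappa\gamma v^2/N$ is bounded. Here $W^a=nu^a$ is conserved, and \eqref{tilt} shows that $\Phi=\int_0^t\dd t'/\tau(t')$ is a clock. Each slab $R\le\Phi\le R+1$ with $R\ge0$ has $\mu$-measure equal to the total flux of $W$ through a slice. Hence (H) holds.

\medskip\noindent\emph{(b) Bounded geometry and weak diffusion.} Let $M=\mathbb R\times\Sigma$, with $\Sigma$ closed or equal to $\mathbb R^d$. Suppose that $g$, $g^{-1}$, $u$ and $N$ are bounded with all their derivatives, in a finite atlas of $\Sigma$ or in Cartesian coordinates. Let $w_i=\kappa\bar w_i$, with $\bar w_i$ bounded likewise and $\kappa$ a constant. For $n=e^{\lambda t}$ we have $W=n(u+O(\kappa))$ and
\begin{equation}\label{super}
\nabla_aW^a=n\big(\lambda\dot t+\theta+O(\kappa)\big)\ge n ,
\end{equation}
provided that $\lambda$ is fixed large enough and $\kappa$ is then small enough.

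Put $\varrho=(1+|x|^2)^{1/2}$ on $\mathbb R^d$, or $\varrho=0$ on a closed slice. For small $b,\epsilon>0$ independent of $\kappa$, the function $\Phi=b(t+\epsilon\varrho)/\kappa$ is a clock with compact sublevel sets. Moreover $\mu(\Phi\le R)=O(R^{d+1}e^{\lambda\kappa R/b})$. Hence (H) holds for all sufficiently small $\kappa$.

\subsection{Well-posedness}

\begin{theorem}\label{main}
Assume (H), and let $f_0$ be bounded and continuous on $\Sigma_0$.
\begin{enumerate}
\item[(i)] Equation \eqref{fp} has exactly one solution $p=nf$ with $f$ bounded and $f=f_0$ on $\Sigma_0$. It satisfies $\sup|f|\le\sup|f_0|$.
\item[(ii)] If $f_0\ge0$, then $p\ge0$, and $p$ is the smallest non-negative solution with these data.
\item[(iii)] Every other solution $nf'$ with the same data satisfies
\[
\liminf_{R\to\infty}\;e^{-2R}\int_{R\le\Phi\le R+1}f'^2\,\dd\mu>0 .
\]
\end{enumerate}
\end{theorem}

By linearity, (i) gives continuous dependence on the data. By (ii), the evolution of non-negative data depends on neither $n$ nor $\Phi$. It does not depend on the slicing either. Indeed, (H) is inherited by the future of any later spacelike slice, so restarting from that slice returns the same solution.

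In case (a), statement (iii) says that all other solutions grow in mean square at least like $\exp\int\dd t/\tau$. This is the Hiscock-Lindblom rate, now as a bound in an arbitrary geometry. Sec.~\ref{ex} shows that it is attained.

\subsection{The growth estimate}

\begin{lemma}
Let $r\le R$, and suppose that $\mathcal K=M_+\cap\{\Phi\le R+1\}$ is compact, with \eqref{clock} and $\nabla_aW^a\ge0$ holding on $\mathcal K$. Let $f$ be continuous on $M_+$ and smooth for $t>0$. If $\nabla_aJ^a[nf]\le0$ on $\mathcal K\setminus\Sigma_0$ and $f\le0$ on $\mathcal K\cap\Sigma_0$, then the positive part $f_+$ satisfies
\begin{equation}\label{growth}
\int_{\Phi\le r}f_+^2\,\dd\mu\le4e^{-2(R-r)}\int_{R\le\Phi\le R+1}f_+^2\,\dd\mu ,
\end{equation}
the integrals being taken in $M_+$.
\end{lemma}

\begin{proof}
Let $y=(f-\epsilon)_+$ with $\epsilon>0$. Let $\eta=\eta(\Phi)$ be Lipschitz, non-increasing, and zero for $\Phi\ge R+1$. Then $\eta^2y$ is a non-negative Lipschitz function with compact support in $\{t>0\}$. We multiply \eqref{conc} by it and integrate.

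Where $y>0$ we have $f\ge y$ and $\nabla f=\nabla y$. The first two terms therefore give at least
\[
\int\big[-y^2\eta\,W\eta+\tfrac12\eta^2y^2\,\nabla_aW^a\big]\dd V\ge\int y^2\eta|\eta'|\,\dd\mu .
\]
By \eqref{clock}, the last term gives
\[
\int S(\eta^2y,y)\,\dd V=\int\big[S(\eta y,\eta y)-y^2S(\eta,\eta)\big]\dd V\ge-\int y^2\eta'^2\,\dd\mu .
\]
The sum is non-positive by assumption, so
\[
\int y^2\,|\eta'|\,(\eta-|\eta'|)\,\dd\mu\le0 .
\]
Now take
\[
\eta=\begin{cases}e^{(r-\Phi)/2},&\Phi\le r,\\ e^{r-\Phi},&r\le\Phi\le R,\\ e^{r-R}(R+1-\Phi),&R\le\Phi\le R+1.\end{cases}
\]
The factor $|\eta'|(\eta-|\eta'|)$ is at least $1/4$ in the first region, zero in the second, and at least $-e^{-2(R-r)}$ in the third. Letting $\epsilon\to0$ proves \eqref{growth}.
\end{proof}

Under (H), letting $R\to\infty$ yields a \emph{comparison principle}:
\begin{equation}\label{comp}
\nabla_aJ^a[nf]\le0,\quad f|_{\Sigma_0}\le0,\quad\sup f<\infty\quad\Longrightarrow\quad f\le0 .
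\end{equation}

\subsection{Proof of Theorem \ref{main}}

\emph{The backward walker.} By \eqref{conc}, the equation is $(\widehat\G-\beta)f=0$, where
\[
\widehat\G f=\frac{\nabla_a(S^{ab}\nabla_bf)-Wf}{n},\qquad\beta=\frac{\nabla_aW^a}{n}\ge0 .
\]
Locally $\frac12w_2=\sum E_i\otimes E_i$ for a spatial frame $E_1,\dots,E_d$. Since $W/n-u$ is spatial, $\widehat\G=\sum E_i^2+E_0$ with $E_0+u$ spatial. In particular $E_0,\dots,E_d$ span the tangent space.

Extend $n$ slightly beyond $M_+$, and let $X_s$ be the diffusion generated by $\widehat\G$. Let $T$ be the first time it meets $\Sigma_0$, with $T=\infty$ if it never does. Define
\begin{equation}\label{fk}
f(x)=\mathbb E_x\Big[f_0(X_T)\,e^{-\int_0^T\beta(X_s)\dd s}\;;\;T<\infty\Big].
\end{equation}
Then $|f|\le\sup|f_0|$, and $f\ge0$ if $f_0\ge0$.

\medskip\noindent\emph{The equation.} Let $U$ be a coordinate ball with closure in $\{t>0\}$, and let $\varphi\in C_c^\infty(U)$. Extend $\widehat\G-\beta$ from $U$ to an operator $L$ of the same form on $\mathbb R^{d+1}$, with coefficients bounded together with their derivatives. Call its semigroup $P_s$, and extend $f|_U$ by zero.

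The Markov property and the exit estimate of sec.~\ref{prel} give $P_sf-f=o(s)$, uniformly on the support of $\varphi$. On the other hand $(P_s^*\varphi-\varphi)/s\to L^*\varphi$ in $L^1$. Hence $\int fL^*\varphi=0$. By H\"ormander's theorem, $f$ agrees almost everywhere in $\{t>0\}$ with a smooth solution, and we replace $f$ by that solution.

\medskip\noindent\emph{The initial condition.} We claim that the walker started at $x_0\in\Sigma_0$ enters $\{t<0\}$ immediately. By Blumenthal's law it is enough to show that $\liminf_{s\to0}\mathbb P(t(X_s)<0)>0$.

If $Dt(x_0)\ne0$, then $t(X_s)/\sqrt s$ converges in law to a centred non-degenerate Gaussian variable, and the claim follows. If $Dt(x_0)=0$, then $E_it=0$ and $E_0t=-\dot t<0$ at $x_0$. The stochastic Taylor formula shows that $t(X_s)/s$ converges in law to
\[
-\dot t+2\sum_{i,j}(E_iE_jt)\int_0^1B^i\circ\dd B^j=-\dot t+\sum_{i,j}(E_iE_jt)\,B^i_1B^j_1+\mathcal A .
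\]
Here the coefficients are evaluated at $x_0$, and $\mathcal A$ is a linear combination of L\'evy areas. The substitution $B_s\mapsto B_1-B_{1-s}$ preserves the Wiener measure and the endpoint $B_1$, and changes the sign of $\mathcal A$. So, given $B_1$, we have $\mathcal A\le0$ with probability at least $1/2$. The remaining terms are negative when $B_1$ is small. This proves the claim.

The set $\{t<0\}$ is open, and paths depend continuously on the starting point. Hence $\mathbb P_x(T\le s)\to1$ as $x\to x_0$, for every $s>0$. In a short time the walker stays near $x_0$ with high probability, so \eqref{fk} tends to $f_0(x_0)$. The same is then true of its smooth representative.

\medskip\noindent\emph{Uniqueness and growth.} Let $f'$ be any solution with the same data. If $f'$ is bounded, \eqref{comp} applied to $\pm(f-f')$ gives $f'=f$. If $f'\ge0$, then $f-f'$ is bounded above, so $f\le f'$. This proves (i) and (ii).

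If $f'\ne f$, choose $r$ such that $f'-f$ does not vanish identically on $\{\Phi<r\}$. Applying \eqref{growth} to both signs gives
\[
\int_{R\le\Phi\le R+1}(f'-f)^2\,\dd\mu\ge Ce^{2R}\qquad(R\ge r)
\]
with $C>0$. The same integral of $f^2$ is $o(e^{2R})$ by (H), and (iii) follows.\qed

\subsection{Selection by entropy}

Gavassino, Antonelli and Haskell \cite{GAH} attributed the instability of first-order theories to the fact that their entropy has no maximum. This observation can be turned into an exact selection rule.

In case (a), use $\Phi$ as time coordinate and write $\dd V=\dd\Phi\,\dd\nu$. Define
\[
\I(\Phi)=\int_\Sigma\big[\tfrac12f^2\,W\Phi-f\,S(f,\Phi)\big]\dd\nu .
\]
If $f$ is a small deviation from a uniform concentration, $\I$ is the amount by which the entropy falls short of its equilibrium value, to second order and up to a positive factor.

\begin{corollary}\label{entropy}
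In case (a), the bounded solution is the only solution with the given data for which $\I\ge0$ at all $t>0$. Every other solution has $\I\le-Ce^{2\Phi}$ at late times, for some $C>0$.
\end{corollary}

\begin{proof}
Put $m=\int_\Sigma f^2\,W\Phi\,\dd\nu$ and $\E=\int_\Sigma S(f,f)\,\dd\nu$. Multiplying the equation by $f$ and integrating gives the first relation below. The second follows from \eqref{clock} and the Cauchy-Schwarz inequality:
\[
\frac{\dd\I}{\dd\Phi}=-\E,\qquad\big|\I-\tfrac12m\big|\le\sqrt{m\E}.
\]

Suppose that $y=-\I$ is positive at some time. It then stays positive, and $y\le\sqrt{my'}-m/2$. This implies both $y'\ge2y$ and $y'\ge y^2/m$. The first inequality gives $y\ge Ce^{2\Phi}$. If $f$ is bounded, so is $m$, and the second forces $y$ to blow up at a finite time, which is impossible. So the bounded solution has $\I\ge0$.

Conversely, suppose that $\I\ge0$ for all $t>0$. Then $\int_1^\infty\E\,\dd\Phi\le\I(1)$. Also $m/2\le\I+m/4+\E$, that is, $m\le4\I+4\E$. So $\int_R^{R+1}m\,\dd\Phi$ is bounded for $R\ge1$. By Theorem \ref{main}(iii), $f$ is the bounded solution.
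\end{proof}

\subsection{Influence from outside the light cone}

Consider Eckart's equation, with no assumption on the slices. Let $\phi$ be a smooth function with timelike or null gradient, normalized by $0<\dot\phi\le1$. Suppose that the lens $\mathcal K=M_+\cap\{\phi\le\delta\}$ is compact. It contains the causal past, in $M_+$, of the smaller lens $\mathcal K_0=M_+\cap\{\phi\le0\}$, with a margin $\delta$.

\begin{corollary}\label{causal}
Let $f$ and $f'$ solve \eqref{eckart} for two metrics, media and initial data that agree on $\mathcal K$. If $|f|,|f'|\le1$ and $\kappa\le\kappa_0\le\delta$ on $\mathcal K$, with $\kappa_0$ constant, then
\[
\int_{\mathcal K_0}(f-f')^2\,n\dot\phi\,\dd V\le16\,e^{2-2\delta/\kappa_0}\int_{\mathcal K}n\dot\phi\,\dd V .
\]
\end{corollary}

\begin{proof}
Since $|D\phi|\le\dot\phi\le1$, the function $\Phi=\phi/\kappa_0$ is a clock on $\mathcal K$. Apply \eqref{growth} to $\pm(f-f')$, with $r=0$ and $R=\delta/\kappa_0-1$.
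\end{proof}

Thus whatever happens outside the larger lens, including in its future, is felt in the smaller one with amplitude $e^{-\delta/\kappa_0}$. The exponent involves neither the curvature nor the vorticity.

\section{The case of photon diffusion}\label{kin}

It remains to show that Theorem \ref{main} selects the solution that a causal microscopic theory would produce.

\subsection{A causal walker}

Consider photons that follow null geodesics and scatter elastically and isotropically in the fluid frame, with constant mean free path $\ell$. Write their momentum as $\omega(u^a+e^a)$, with $e^a$ a unit spatial vector. Let $Z$ be the derivative along rays in the space of pairs $(x,e)$, normalized by $\dd x/\dd s=u+e$. The geodesic equation gives
\[
\frac{\dd\ln\omega}{\dd s}=-\zeta,\qquad\zeta=a_be^b+K_{ab}e^ae^b .
\]
Let $\Pi$ be the average over $e$, and $Q=1-\Pi$. Integrating the Boltzmann equation against $\omega^{d-1}\dd\omega$, we find that the number intensity $I(x,e)$ obeys
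\begin{equation}\label{transfer}
\T I+\ell^{-1}QI=0,\qquad\T=Z+d\,\zeta .
\end{equation}
This equation is solved by iterated integration along rays, and is exactly causal. The photon density is $\Pi I$. For every smooth $I$, Liouville's theorem \cite{Eh} gives
\begin{equation}\label{liouville}
\Pi\T I=\nabla_a\Pi\big[(u^a+e^a)I\big].
\end{equation}

For a function $q(x)$, the part of $\T q$ that is odd in $e$ is $e^a(D_aq+d\,a_aq)$. Using \eqref{liouville} and $\Pi(e^ae^b)=h^{ab}/d$, we obtain
\begin{equation}\label{photoncurrent}
\Pi\T q-\ell\,\Pi\T Q\T q=\nabla_aJ^a[q],\qquad J^a[q]=qu^a-\kappa\,(D^aq+d\,a^aq),
\end{equation}
with $\kappa=\ell/d$. This is the current \eqref{fp} with $w_2^{ab}=2\kappa h^{ab}$ and $w_1^a=-(d-1)\kappa a^a$. Formal diffusion limits of this kind are standard in relativistic radiative transfer \cite{Th}. Our purpose is to compare the exact solutions of the two equations.

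\subsection{The error estimate}

Assume bounded geometry, as in case (b). Let $p_0$ be bounded with all its derivatives, and put
\[
\|p_0\|_\ell=\sum_{j=0}^3\ell^j\|p_0\|_{C^{3+j}} .
\]
Let $p$ be the solution given by Theorem \ref{main} for the current \eqref{photoncurrent}. Let $I$ solve \eqref{transfer} with the Chapman-Enskog data $p_0-\ell\,Q\T\bar p$, where $\bar p$ is the extension of $p_0$ obeying $\nabla_a(\bar pu^a)=0$. Both have initial density $p_0$.

\begin{theorem}\label{photon}
There are constants $\ell_0,\lambda,C$, depending only on the metric and the flow, such that for $\ell\le\ell_0$
\begin{equation}\label{error}
|\Pi I-p|\le C\ell^2\,\|p_0\|_\ell\,e^{\lambda t}\qquad\text{on }M_+ .
\end{equation}
If moreover $\Sigma$ is closed and $u$ is parallel to a Killing field $\partial_t$, then $|\Pi I-p|\le C'\ell$ for all $t\ge0$, where $C'$ depends on $p_0$ but not on $\ell$.
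\end{theorem}

For data varying on the scale $\sqrt\ell$, diffusion acts at order one in unit time, while \eqref{error} is still $O(\sqrt\ell)$. The second estimate covers the whole relaxation of a rigidly rotating medium, which takes a time of order $1/\ell$.

\subsection{Proof of Theorem \ref{photon}}

We compare both solutions with a third function $q$. Its equation is an order reduction in the spirit of \cite{Ba}, and the kinetic corrector is the classical one \cite{BSS}.

\medskip\noindent\emph{The intermediate function.} Write $\nabla_aJ^a[q]=\U q-\kappa\B q$, with $\U q=\nabla_a(qu^a)$. Eliminating $\partial_t$ in favour of $\U$ gives
\[
\B=\B_0+\B_1\U ,
\]
where $\B_1$ is of first order and $\B_0$ differentiates only along the slices. The principal symbol of $\B_0$ is $h^{ab}k_ak_b$ restricted to covectors with $k_au^a=0$, so $\B_0$ is uniformly elliptic. Let $q$ solve the parabolic problem
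\[
\U q=\kappa\B_0q,\qquad q|_{\Sigma_0}=p_0 .
\]

Its derivatives can be bounded uniformly in $\kappa\le1$ by Bernstein's method. Put $w=\sum_{j\le k}|\partial^jq|^2$, where $\partial$ is a fixed covariant derivative on $\Sigma$. Differentiating the equation gives, for some $c>0$,
\[
(\U-\kappa\B_0)w\le Cw+\kappa\big(C\sqrt w\,|\partial^{k+1}q|-c\,|\partial^{k+1}q|^2\big)\le C_1w .
\]
The maximum principle yields $\|q(t)\|_{C^k}\le Ce^{Ct}\|p_0\|_{C^k}$. By the equation, each time derivative costs one space derivative, or two together with a factor $\kappa$. Hence all spacetime derivatives of $q$ of order at most three are bounded by $Ce^{Ct}\|p_0\|_\ell$.

\medskip\noindent\emph{The residuals.} Put $\tilde I=q-\ell\,Q\T q+\ell^2(Q\T)^2q$, so that $\Pi\tilde I=q$. The definition of $q$ and \eqref{photoncurrent} give
\begin{align}
\nabla_aJ^a[q]&=-\kappa^2\B_1\B_0q,\label{res1}\\
(\T+\ell^{-1}Q)\tilde I&=-\kappa^2\B_1\B_0q+\ell^2\,\T(Q\T)^2q .\label{res2}
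\end{align}
Both right-hand sides contain at most three derivatives of $q$, so they are bounded by $C\ell^2\|p_0\|_\ell\,e^{Ct}$. On $\Sigma_0$ we have $q=\bar p$ and $\partial_t(q-\bar p)=\kappa\B_0p_0/\dot t$. Therefore $|I-\tilde I|\le C\ell^2\|p_0\|_\ell$ there.

\medskip\noindent\emph{Comparison.} By \eqref{tilt}, $Zt\ge\gamma(1-v)/N$, which is bounded below by a positive constant. Fix $\lambda$ larger than the growth rates above, and so large that both $\T e^{\lambda t}\ge e^{\lambda t}$ and, for small $\ell$, \eqref{super} hold.

The transfer equation has its own comparison principle. Suppose that $(\T+\ell^{-1}Q)y\le0$, that $y\le0$ on $\Sigma_0$, and that $y$ is bounded on a slab $0\le t\le t_1$. Let $m$ be the supremum of $\hat y=e^{-\lambda t}y$ on the slab. Then
\[
Z\hat y+(\ell^{-1}+b)\hat y\le m/\ell,\qquad b=e^{-\lambda t}\T e^{\lambda t}\ge1 .
\]
If $m>0$, integrating along rays from $\Sigma_0$ gives $m\le m/(1+\ell)$, a contradiction. So $y\le0$.

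Now let $F=C_2\ell^2\|p_0\|_\ell\,e^{\lambda t}$, with $C_2$ large. Then $\nabla_aJ^a[F]$ dominates the absolute value of \eqref{res1}, and $(\T+\ell^{-1}Q)F=\T F$ dominates that of \eqref{res2}. Also $F\ge|I-\tilde I|$ on $\Sigma_0$. Apply \eqref{comp} to $\pm(p-q)-F$, and the kinetic principle to $\pm(I-\tilde I)-F$. We get $|p-q|\le F$ and $|I-\tilde I|\le F$, which proves \eqref{error}.

\medskip\noindent\emph{Rigid rotation.} Let $u=\partial_t/\chi$ and $n_*=\chi^{-d}$. Since $a_b=D_b\ln\chi$ and $K_{ab}$ is antisymmetric,
\[
\T n_*=0,\qquad J^a[n_*f]=n_*(fu^a-\kappa D^af).
\]
Hence $q/n_*$ solves a heat equation $\partial_tf=\kappa L_0f$ on $\Sigma$. Here $L_0$ is the operator $\chi n_*^{-1}\nabla_a(n_*D^a\,\cdot\,)$ acting on $t$-independent functions. It is elliptic, self-adjoint for a smooth measure, and non-positive, and its kernel consists of the constants.

By the spectral theorem and elliptic regularity, $q$ converges with all its derivatives to a multiple of $n_*$, like $e^{-\alpha\kappa t}$, with $\alpha>0$ independent of $\ell$. The right-hand sides of \eqref{res1} and \eqref{res2} vanish on multiples of $n_*$. They are therefore $O(\ell^2e^{-\alpha\kappa t})$.

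This time take $F=C_2\,\ell\,n_*(2-e^{-\alpha\kappa t})$. For small $\ell$, both $\nabla_aJ^a[F]$ and $\T F$ are at least $c\,C_2\,\ell^2e^{-\alpha\kappa t}$, with $c>0$ fixed. For $C_2$ large, the same two comparisons give $|\Pi I-p|\le2F=O(\ell)$.\qed

\section{Two examples}\label{ex}

Both examples concern \eqref{eckart} with $n=1$, $N=1$ and constant $0<v<1$.

\begin{itemize}
\item \emph{Uniform flow.} Take $u=\gamma(\partial_t+v\partial_x)$ in two-dimensional Minkowski spacetime, with $\kappa$ constant. Assumption (H) holds for every $\kappa$, with $\Phi$ a small multiple of $t+\epsilon\varrho$. The time coordinate of the backward walker is a Brownian motion with drift $-\gamma$ and variance $2\kappa\gamma^2v^2$ per unit $s$. Its rest-frame time $\gamma(t-vx)$ decreases at unit rate, so it lands at $x-t/v+T/(\gamma v)$. With the classical first-passage law for $T$, formula \eqref{fk} becomes
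\[
f(t,x)=\int_0^\infty\frac{t\,\dd s}{\gamma v\sqrt{4\pi\kappa s^3}}\,\exp\Big[-\frac{(t-\gamma s)^2}{4\kappa\gamma^2v^2s}\Big]\,f_0\Big(x-\frac tv+\frac s{\gamma v}\Big).
\]
On plane waves this gives the stable branch used in \cite{G1}, whose band-limited solutions are thus recovered. The kernel is a probability density, so the formula applies to all bounded continuous data.

\item \emph{Hopf flow.} On the Einstein universe $\mathbb R\times S^3$ of unit radius, let $e_1,e_2,e_3$ be an orthonormal left-invariant frame with $[e_1,e_2]=2e_3$. Take $u=\gamma(\partial_t+ve_3)$. This flow has vorticity everywhere, since $g(u,[e_1,e_2])=2\gamma v$. For constant $\kappa$ the equation reads
\[
\gamma(\partial_t+ve_3)f=\kappa\big[e_1^2+e_2^2+\gamma^2(e_3+v\partial_t)^2\big]f .
\]
On spherical harmonics of degree $l$ we can take $e_3=ik$ and $-(e_1^2+e_2^2)=\Lambda=l(l+2)-k^2$, with $|k|\le l$. The modes $e^{zt}$ have
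\[
z_\pm=-\frac{ik}v+\frac{1\pm\sqrt{1+4\kappa^2v^2\Lambda-4i\kappa vk/\gamma}}{2\tau},\qquad\tau=\kappa\gamma v^2 .
\]
The square root has real part at least $1$, so $\operatorname{Re}z_-\le0$ and $\operatorname{Re}z_+\ge1/\tau$. The rates $\operatorname{Re}z_+$ are unbounded, which is why the Cauchy problem with two data is ill posed. Theorem \ref{main} selects $z_-$.

This example also shows that our conditions are sharp. The function $e^\Phi-1$, with $\Phi=t/\tau$, is a solution with zero data, so the exponent in Theorem \ref{main}(iii) cannot be raised. If $\kappa$ depends on $t$, then $e^\Phi-1$ is still a solution, now with $\Phi=\int_0^t\dd t'/\tau(t')$. It is bounded when the integral in \eqref{tau} converges. The divergence of that integral therefore cannot be dropped.
\end{itemize}

\section{Conclusion}\label{concl}

The stochastic approach to diffusion in curved spacetimes does not need the orthogonal slicing from which it started. For a flow with vorticity it gives a covariant Fokker-Planck equation and also shows how to solve it: one prescribes the density on a spacelike slice and takes the smallest non-negative solution. This is consistent with the known ill-posedness results, which prescribe the time derivative as well. For the scalar diffusion equation, it settles the case of rotating flows that Kost\"adt and Liu left open.

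Our results concern linear diffusion on a prescribed background. We have not treated material boundaries or the backreaction on the fluid. Nor have we treated concentration-dependent diffusivities, for which the backward walker would itself depend on the solution.

\end{document}
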